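# A sharp threshold for the duality of vector-valued Hölder spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known duality theorems S(M,X)\* = 𝓕(M,X\*) assume an approximation property. We remove this assumption for α-Hölder metrics and q-uniformly convex targets when α ≤ 1/q, and prove that 1/q is optimal for every q ≥ 2. Above the threshold, the vector-valued free space can contain any prescribed separable Banach space as a complemented subspace. The construction also gives a compact metric space all of whose little Hölder spaces fail the compact approximation property, and two Schur spaces whose projective tensor product is not Schur.

## 1. Background and results

Banach spaces are real and metric spaces have a base point 0. For $0<\alpha<1$, write $M^\alpha=(M,d^\alpha)$. Let $\mathcal F(M)$ be the Lipschitz-free space and put $\mathcal F(M,Y)=\mathcal F(M)\widehat\otimes_\pi Y$. We use three subspaces of $\mathrm{Lip}_0(M,X)$.

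- $\mathrm{lip}_0(M,X)$ consists of the maps for which $\|f(x)-f(y)\|/d(x,y)\to0$ uniformly as $d(x,y)\to0$.
- $S(M,X)$ consists of those for which this quotient also tends to zero uniformly as $\max\{d(x,0),d(y,0)\}\to\infty$. For compact $M$ it equals $\mathrm{lip}_0(M,X)$.
- $\mathrm{lip}_\tau(M,X)$ consists of the $\tau$-to-norm continuous members of $\mathrm{lip}_0(M,X)$, where $\tau$ is a topology on $M$.

We omit $X$ when $X=\mathbb R$. A map $f\in\mathrm{Lip}_0(M,X)$ has a linearization $\hat f:\mathcal F(M)\to X$. The pairing $\langle\gamma\otimes x^*,f\rangle=x^*(\hat f\gamma)$ defines a contraction
$$R:\mathcal F(M,X^*)\to S(M,X)^*.$$
The equality $S(M,X)^*=\mathcal F(M,X^*)$ means that $R$ is a surjective isometry. The same convention applies to $\mathrm{lip}_\tau$.

### Previous results

García-Lirola, Petitjean and Rueda Zoca [GPR, Theorem 2.4] proved this equality when $M$ is proper, $S(M)$ separates points uniformly, and either $\mathcal F(M)$ or $X^*$ has the approximation property (AP). Their Theorem 2.9 is the analogue for $\mathrm{lip}_\tau$. The same AP hypothesis appears in the biduality theorems of Johnson [J] and Izumi [I]. For proper spaces, the separation hypothesis is now known to mean pure 1-unrectifiability [AGPP].

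For spaces of compact operators, Godefroy and Saphar [GS] obtain duality from a form of the compact approximation property (CAP). The CAP asks that the identity be a limit of compact operators, uniformly on compact sets.

Compact metric spaces whose free spaces fail the AP were constructed in [GO, HLP], but they are not of the form $M^\alpha$. The recent uniformly discrete example [O] fails the bounded AP but has the AP. So these examples do not decide whether the hypothesis in [GPR] is needed.

### New results

For $2\le q<\infty$, a norm is *$q$-uniformly convex* if, for some $c>0$,
$$\Big\|\frac{x+y}2\Big\|^q+c\Big\|\frac{x-y}2\Big\|^q\le\frac{\|x\|^q+\|y\|^q}2\quad\text{for all }x,y.\tag{1}$$
Equivalently, its modulus of convexity has power type $q$. The space $\ell_q$ satisfies (1). For $1<p\le2$, the space $\ell_p$ satisfies (1) with $q=2$ and $c=p-1$ [BCL]. Inequality (1) passes to subspaces, quotients and $\ell_q$-sums with the same $c$. Every superreflexive space has an equivalent $q$-uniformly convex norm for some $q$ [P].

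**Theorem A.** Let $2\le q<\infty$ and $0<\alpha\le1/q$. Suppose $X$ has an equivalent $q$-uniformly convex norm.

(a) For every proper metric space $M$, we have $S(M^\alpha,X)^*=\mathcal F(M^\alpha,X^*)$.

(b) If $(M,d)$ is bounded and separable, and $d$ is lower semicontinuous for a compact Hausdorff topology $\tau$ on $M$, then $\mathrm{lip}_\tau(M^\alpha,X)^*=\mathcal F(M^\alpha,X^*)$.

**Theorem B.** There is a compact convex subset $K$ of a Banach space with the following two properties.

(a) For every $0<\alpha<1$, the spaces $\mathrm{lip}_0(K^\alpha)$, $\mathcal F(K^\alpha)$ and $\mathrm{Lip}_0(K^\alpha)$ all fail the CAP.

(b) Let $2\le q\le\infty$, let $1/q<\alpha<1$, and let $E$ be a separable Banach space. There are a separable Banach space $X$ and bounded operators
$$E\xrightarrow{\ J\ }\mathcal F(K^\alpha,X^*)\xrightarrow{\ Q\ }E,\qquad QJ=\mathrm{Id}_E,\qquad RJ=0.$$
The space $X$ is 2-uniformly convex if $q=2$, a subspace of $\ell_q$ if $2<q<\infty$, and a subspace of $c_0$ if $q=\infty$.

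Theorem A therefore covers pairs in which *both* factors fail even the CAP. For example, take $M=K$, $\alpha\le1/2$, and a subspace $X\subset\ell_p$, $1<p<2$, without the CAP [Sz]. By reflexivity, $X^*$ fails the CAP too.

**Corollary C.** For $2\le q<\infty$ and $0<\alpha<1$, the following are equivalent.

1. $\alpha\le1/q$.
2. $S(M^\alpha,X)^*=\mathcal F(M^\alpha,X^*)$ for all proper $M$ and all $q$-uniformly convex $X$.
3. $\mathcal F(K^\alpha,X^*)$ is isomorphic to a dual space for all separable $q$-uniformly convex $X$.

*Proof.* Theorem A gives 1 ⇒ 2, and 2 ⇒ 3 is immediate. If $\alpha>1/q$, Theorem B(b) with $E=c_0$ produces a separable space $\mathcal F(K^\alpha,X^*)$ containing $c_0$. No separable dual contains $c_0$. ∎

**Corollary D.** For every $0<\alpha<1$ there is a subspace $X\subset c_0$ such that $\mathcal F(K^\alpha)$ and $X^*$ have the Schur property, while $\mathcal F(K^\alpha)\widehat\otimes_\pi X^*$ contains a complemented copy of $c_0$.

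*Proof.* Apply Theorem B(b) with $q=\infty$ and $E=c_0$. Every space $\mathcal F(M^\alpha)$ is Schur [K], and it is classical that duals of subspaces of $c_0$ are Schur. ∎

This answers [GPR, Question 5.2] negatively. It also answers the general question whether projective tensor products preserve the Schur property [GG, Remark 6], [BR]. For the Radon–Nikodým property, a counterexample was given by Bourgain and Pisier [BP].

## 2. Proof of Theorem A

We use two published extension theorems.

**Hölder extension** (Ball [B]; in this form, [MN, Theorem 1.5, Corollary 1.13 and the discussion following it]). Suppose $X$ has an equivalent $q$-uniformly convex norm and $\alpha\le1/q$. Then every $X$-valued $\alpha$-Hölder map on a subset of any metric space extends to the whole space. The Hölder constant grows by at most a factor $C_X$, independent of the metric space and the subset.

**Continuous Lipschitz extension** (Matoušková [M]). Let $d$ be a lower semicontinuous metric on a compact Hausdorff space. Every continuous real function on a closed subset that is 1-Lipschitz for $d$ has a continuous 1-Lipschitz extension.

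Put $\rho=d^\alpha$. Let $\mathcal S$ denote $S(M^\alpha,X)$ in case (a) and $\mathrm{lip}_\tau(M^\alpha,X)$ in case (b).

**Step 1: $R$ maps the closed unit ball onto the closed unit ball.** This step holds for every $X$ and every $\alpha$. It uses de Leeuw's embedding, as in [J, K].

In case (a), put
$$\Omega=\{(x,y)\in M^2:x\ne y\},\qquad m(x,y)=\frac{\delta_x-\delta_y}{\rho(x,y)}.$$
In case (b), fix $D>\operatorname{diam}M^\alpha$ and put
$$\Omega=\{(x,y,s)\in(M,\tau)^2\times(0,D]:\rho(x,y)\le s\},\qquad m(x,y,s)=\frac{\delta_x-\delta_y}{s}.$$
In the second case the sets $\{s\ge s_0\}$, $s_0>0$, are compact. In both cases $\Omega$ is locally compact, and $f\mapsto\hat f\circ m$ embeds $\mathcal S$ isometrically in $C_0(\Omega,X)$.

The map $m$ is Borel, with values in the unit ball of the separable space $\mathcal F(M^\alpha)$. In case (b), this is because closed $d$-balls are $\tau$-closed and $(M,d)$ is separable.

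Let $\Phi\in\mathcal S^*$. By Hahn–Banach and Singer's representation of $C_0(\Omega,X)^*$, there is an $X^*$-valued Borel measure $\nu$ with
$$|\nu|(\Omega)=\|\Phi\|,\qquad \Phi(f)=\int\hat f\circ m\,d\nu.$$
The assignment $1_A\gamma\mapsto\gamma\otimes\nu(A)$ extends from simple functions to a contraction
$$L_1(|\nu|;\mathcal F(M^\alpha))\to\mathcal F(M^\alpha,X^*).$$
The image $u$ of $m$ satisfies $Ru=\Phi$ and $\|u\|\le\|\Phi\|$.

**Step 2: $R$ is injective.** Since $X$ is reflexive, $\mathcal F(M^\alpha,X^*)^*=\mathrm{Lip}_0(M^\alpha,X)$. Bounded pointwise convergence implies weak\* convergence in this space. It therefore suffices to show that each $f$ in its unit ball is a pointwise limit of a bounded net in $\mathcal S$.

Fix a finite set $A\ni0$ and $\varepsilon>0$. We choose a 1-Lipschitz map $\iota:(M,d)\to\ell_\infty(A)$ that is isometric on $A$. In case (a), take
$$\iota(x)=\big(\min\{d(x,a),\operatorname{diam}A\}\big)_{a\in A},$$
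which is constant outside a bounded set. In case (b), take as coordinates $\tau$-continuous 1-Lipschitz extensions of the functions $d(\cdot,a)|_A$.

There is a map $F:\ell_\infty(A)\to X$ with $\alpha$-Hölder constant at most $C_X$ and $F\circ\iota=f$ on $A$. Let $F_\varepsilon=F*\chi$, where $\chi$ is a smooth probability density supported in the $\varepsilon$-ball. Then $F_\varepsilon$ has Hölder constant at most $C_X$, and $\|F_\varepsilon-F\|_\infty\le C_X\varepsilon^\alpha$. It is also Lipschitz, because its partial derivatives
$$\partial_aF_\varepsilon(x)=\int\big(F(x-y)-F(x)\big)\,\partial_a\chi(y)\,dy$$
are bounded.

Put $g=F_\varepsilon\circ\iota-F_\varepsilon(\iota(0))$. This map is $d$-Lipschitz, so it lies in $\mathrm{lip}_0(M^\alpha,X)$. In case (a) it is bounded and constant outside a bounded set. In case (b) it is $\tau$-continuous. Thus $g\in\mathcal S$ and $\|g\|\le C_X$, while $\|g(a)-f(a)\|\le2C_X\varepsilon^\alpha$ for $a\in A$. These maps form the required net. ∎

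## 3. The compact set K

The telescoping of normalized traces below follows the strategy of Enflo and Davie [E, D]. Lifting vectors to a free space by averaging derivatives is an idea of Godefroy and Kalton [GK]. We arrange the geometry so that the lifted traces converge in every Hölder metric and their limit annihilates little Hölder maps.

Constants implicit in $\lesssim$ may depend on $\alpha$, $q$ and the bases fixed in Lemma 1. They never depend on indices or points.

For $k\ge1$, let $H_k$ be a Euclidean space of dimension $2^k$. Let $H=\bigoplus_kH_k$ be the algebraic orthogonal sum, with norm $|\cdot|$, and let $\Pi=\prod_kH_k$. The inner product pairs $\Pi$ with $H$. Let $P_k$ be the coordinate projection onto $H_k$, and put
$$V_k=H_k\oplus H_{k+1},\qquad \pi_k=P_k+P_{k+1},\qquad D_k=\tfrac12P_{k+1}-P_k,\qquad \eta_k=2^{-k/4}.$$
The operator $D_k$ has norm 1 and trace 0.

**Lemma 1.** There are orthonormal bases $(v_{k,i})_{i\le3\cdot2^k}$ of the spaces $V_k$ such that $|\langle D_kv_{k,i},v_{l,j}\rangle|\lesssim\eta_k$ for all $k,i,l,j$.

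*Proof.* Choose independent Haar-distributed bases. The inner product vanishes unless $|l-k|\le1$.

Suppose $|l-k|\le1$ and $(l,j)\ne(k,i)$, and condition on $v_{k,i}$. Then $v_{l,j}$ is uniform on the unit sphere of a space of dimension at least $2^k$. The inner product is a 1-Lipschitz function of $v_{l,j}$ with mean zero. For $(l,j)=(k,i)$, the function $v\mapsto\langle D_kv,v\rangle$ is 2-Lipschitz on the sphere of $V_k$, and has mean zero because $\operatorname{tr}D_k=0$.

By Lévy's concentration inequality, each inner product exceeds $\eta_k$ in modulus with probability at most $2\exp(-c2^{k/2})$, where $c>0$ is absolute. For each $k$ there are $O(4^k)$ of them. By Borel–Cantelli, almost surely there are only finitely many exceptions. Absorb these in the constant. ∎

Fix such bases and set
$$z_{k,i}=P_kv_{k,i},\qquad w_{k,i}=D_kv_{k,i}.$$
Identify $H\otimes H$ with finite matrices, and let $b_k$ be the tensor corresponding to $2^{-k}P_k$. Expanding in the basis of $V_k$ gives
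$$b_k=2^{-k}\sum_iv_{k,i}\otimes z_{k,i},\qquad b_{k+1}-b_k=2^{-k}\sum_iv_{k,i}\otimes w_{k,i},\qquad 2^{-k}\sum_i\langle v_{k,i},z_{k,i}\rangle=1.\tag{2}$$

For $t\in\Pi$ define
$$\|t\|=\inf\Big\{\sum_{l,j}4^{-l}|c_{l,j}|:\ t=\sum_{l,j}c_{l,j}v_{l,j}\Big\}.$$
The representing sum is finite in each coordinate $H_k$. The space $Z=\{t:\|t\|<\infty\}$ is a quotient of a weighted $\ell_1$ by a closed subspace, so it is a Banach space. We have $\|v_{k,i}\|\le4^{-k}$. Since $V_l\perp V_k$ for $l>k+1$,
$$|\langle t,y\rangle|\le4^{k+1}\|t\|\max_{l,j}|\langle v_{l,j},y\rangle|\qquad(t\in Z,\ y\in V_k).\tag{3}$$

Now define
$$K_k=\{y\in H_k:|\langle y,v_{l,j}\rangle|\le1\text{ for all }l,j\},\qquad K=\prod_kK_k.$$
Expanding $y\in K_k$ in the basis of $V_k$ shows that $\|y\|\le3\cdot2^{-k}$. Hence $K$ is a compact, convex, symmetric subset of $Z$. Give it the metric of $Z$ and the base point 0.

**Lemma 2.** Let $t\in K-K$ and $r=4^k\|t\|$. Then
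$$|\langle t,z_{k,i}\rangle|\lesssim\min(1,r),\qquad|\langle t,w_{k,i}\rangle|\lesssim\min(1,\eta_kr),\qquad|\pi_kt|\lesssim\min(r,r^{1/2}).$$

*Proof.* We have $|\langle P_nt,v_{l,j}\rangle|\le2$ for all $n,l,j$. Together with (3) and Lemma 1, this gives the first two estimates. Applying (3) to $y=\pi_kt$ gives $|y|^2\le4r\min(4,|y|)$, and hence the third. ∎

## 4. Lifting the traces

We need a density on $K_k$ whose energy per dimension is bounded independently of $k$. The following averaging over translates is the device of Lieb [L].

**Lemma 3.** There are smooth functions $g_k$ on $H_k$, supported in $\frac12K_k$, with $\int g_k^2=1$ and $\int|\nabla g_k|^2\lesssim2^k$.

*Proof.* Let $L:H_k\to\mathbb R^N$ list the numbers $\langle y,v_{l,j}\rangle$ with $l\in\{k-1,k\}$ and $l\ge1$. Then $|y|^2\le|Ly|^2\le2|y|^2$ and $K_k=\{y:\|Ly\|_\infty\le1\}$.

Fix a smooth function $\psi$ supported in $[-\frac14,\frac14]$ with $\int\psi^2=1$. Put $c_\psi=\int(\psi')^2$ and $G(x)=\prod_{n\le N}\psi(x_n)$. Since $\int\psi\psi'=0$, we have $\int(\partial_aG)^2=c_\psi|a|^2$ for $a\in\mathbb R^N$. Summing over an orthonormal basis $(e)$ of $H_k$ gives
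$$\int\sum_e(\partial_{Le}G)^2\le2^{k+1}c_\psi\int G^2.$$
By Fubini's theorem over the translates of $L(H_k)$, some nonzero slice $g(y)=G(s+Ly)$ satisfies $\int|\nabla g|^2\le2^{k+1}c_\psi\int g^2$. Any two points of its support differ by an element of $\frac12K_k$. Translate $g$ so that $g(0)\ne0$, and normalize. ∎

Let $\mu_k=g_k^2\,dy$ and $\mu=\bigotimes_k\mu_k$, a probability measure on $\frac12K$. For $h\in H$, define a signed measure on $K$ by the finite sum
$$U(h)=-\sum_k\big(\partial_{P_kh}(g_k^2)\,dy\big)\otimes\bigotimes_{l\ne k}\mu_l.$$
It depends linearly on $h$. Note that $\frac12K+sh\subset K$ for small $|s|$. Changing variables and differentiating the densities gives, for continuous $f:K\to\mathbb R$,
$$\int f\,dU(h)=\frac d{ds}\Big|_{s=0}\int f(t+sh)\,d\mu(t).$$
Consequently, for Lipschitz $f$ and for $y\in H$,
$$\Big|\int f\,dU(h)\Big|\le\mathrm{Lip}(f)\|h\|,\qquad\int\langle t,y\rangle\,dU(h)(t)=\langle h,y\rangle.\tag{4}$$

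Put $\sigma_{k,i}=1+\|U(v_{k,i})\|_{TV}$, where $\|\cdot\|_{TV}$ is the total variation norm. By Cauchy–Schwarz,
$$\|U(v_{k,i})\|_{TV}\le2\sum_{l=k}^{k+1}\|\langle\nabla g_l,v_{k,i}\rangle\|_{L_2(H_l)}.$$
Parseval's identity in $V_k$ and Lemma 3 give $\sum_i\sigma_{k,i}^2\lesssim2^k$. Hence
$$2^{-k}\sum_i\sigma_{k,i}\lesssim1.\tag{5}$$

Fix $0<\alpha<1$. Identify $U(h)$ with the Bochner integral $\int\delta_t\,dU(h)(t)\in\mathcal F(K^\alpha)$, and put $\gamma_{k,i}=4^{k\alpha}U(v_{k,i})$.

**Lemma 4.** We have $\|\gamma_{k,i}\|\le\sigma_{k,i}$. For every Banach space $X$ and every $f\in\mathrm{lip}_0(K^\alpha,X)$,
$$2^{-k}\sum_i\|\hat f\gamma_{k,i}\|\longrightarrow0.$$

*Proof.* Suppose a continuous real function $\varphi$ on $K$ satisfies $|\varphi(t)-\varphi(t')|\le A+B\|t-t'\|$. The function $t\mapsto\inf_{t'}(\varphi(t')+B\|t-t'\|)$ is $B$-Lipschitz and lies between $\varphi-A$ and $\varphi$. So (4) gives
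$$\Big|\int\varphi\,dU(h)\Big|\le A\|U(h)\|_{TV}+B\|h\|.$$
Combine this with the inequality $s^\alpha\le a^\alpha+a^{\alpha-1}s$ for $a=4^{-k}$. Whenever
$$|\varphi(t)-\varphi(t')|\le\varepsilon\|t-t'\|^\alpha+\Gamma\|t-t'\|\quad\text{on }K,$$
we obtain
$$|\langle\gamma_{k,i},\varphi\rangle|\le\varepsilon\sigma_{k,i}+\Gamma4^{-k(1-\alpha)}.\tag{6}$$

Taking $\varepsilon=1$ and $\Gamma=0$ proves the first claim. Now let $f$ be little Hölder and $\varepsilon>0$. There is a single $\Gamma$ for which (6) applies to all $\varphi=x^*\circ f$ with $\|x^*\|\le1$. Take the supremum over $x^*$ and use (5). The upper limit of the averages is then $\lesssim\varepsilon$. ∎

**Lemma 5.** Let $W$ be a Banach space and $\Lambda:H\to W$ a linear map. Put
$$A_k=4^{-k\alpha}\max_i\|\Lambda z_{k,i}\|,\qquad B_k=4^{-k\alpha}\max_i\|\Lambda w_{k,i}\|.$$
Suppose $\sup_kA_k<\infty$ and $\sum_kB_k<\infty$. Then $u_k(\Lambda)=(U\otimes\Lambda)b_k$ converges in $\mathcal F(K^\alpha,W)$. Its limit $u$ satisfies $\|u\|\lesssim\liminf_kA_k$, with a constant independent of $\Lambda$. If $W=X^*$, then $Ru=0$.

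*Proof.* By (2), (5) and Lemma 4,
$$\|u_k(\Lambda)\|\lesssim A_k,\qquad\|u_{k+1}(\Lambda)-u_k(\Lambda)\|\lesssim B_k.$$
This gives the convergence and the norm bound. If $W=X^*$ and $f\in\mathrm{lip}_0(K^\alpha,X)$, then
$$|\langle u_k(\Lambda),f\rangle|\le A_k2^{-k}\sum_i\|\hat f\gamma_{k,i}\|\longrightarrow0.\qquad∎$$

### Proof of Theorem B(a)

Take $W=\mathrm{lip}_0(K^\alpha)$ and $\Lambda y=\langle\cdot,y\rangle|_K$. These functions are Lipschitz by (3), so they belong to $W$. Since $\min(1,s)\le s^\alpha$, Lemma 2 gives $A_k\lesssim1$ and $B_k\lesssim\eta_k^\alpha$. Write the limit supplied by Lemma 5 as
$$u=\sum_n\zeta_n\otimes f_n,\qquad\sum_n\|\zeta_n\|\|f_n\|<\infty.$$

For an operator $T$ on $\mathrm{lip}_0(K^\alpha)$ or on $\mathrm{Lip}_0(K^\alpha)$, put
$$\Theta(T)=\sum_n\langle\zeta_n,Tf_n\rangle=\lim_k2^{-k}\sum_i\langle\gamma_{k,i},T\xi_{k,i}\rangle,\qquad\xi_{k,i}=4^{-k\alpha}\Lambda z_{k,i}.$$
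For an operator $T$ on $\mathcal F(K^\alpha)$, use instead $\Theta(T^*)=\sum_n\langle T\zeta_n,f_n\rangle$. Functionals given by such series are continuous for uniform convergence on compact sets. By (2) and (4), each of the three takes the value 1 at the identity.

Enumerate the $\xi_{k,i}$ as a sequence. It is bounded in Hölder norm, and $\|\xi_{k,i}\|_\infty\le4^{-k\alpha}$. So it is weak\* null in $\mathrm{Lip}_0(K^\alpha)$. By Step 1 of Section 2 with $X=\mathbb R$, it is weakly null in $\mathrm{lip}_0(K^\alpha)$, and hence also in $\mathrm{Lip}_0(K^\alpha)$.

Thus $\max_i\|T\xi_{k,i}\|\to0$ for every compact operator $T$ on either space. By (5) and Lemma 4, $\Theta(T)=0$. Adjoints of compact operators are compact, so all three functionals vanish on compact operators. All three spaces therefore fail the CAP. ∎

## 5. Proof of Theorem B(b)

Fix $2\le q\le\infty$ and $1/q<\alpha<1$. The threshold enters only in the next lemma.

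**Lemma 6.** There are $\kappa>0$ and seminorms $p_k$ on $\Pi$, with $p_k(t)$ depending only on $\pi_kt$, that have the following properties.

(i) For all $t\in\Pi$,
$$4^{-k\alpha}|\langle t,z_{k,i}\rangle|\le p_k(t),\qquad4^{-k\alpha}|\langle t,w_{k,i}\rangle|\lesssim2^{-\kappa k}p_k(t).$$

(ii) For all $t\in K-K$, we have $\sum_kp_k(t)\lesssim\|t\|^\alpha$.

(iii) If $q>2$, the space $\Pi/\ker p_k$ embeds isometrically in a finite-dimensional $\ell_q$. If $q=2$, it satisfies (1) with $c=1/3$.

*Proof.* For $t\in K-K$ write $r=4^k\|t\|$. Define $s_k(t)=\|(\langle t,z_{k,i}\rangle)_i\|_q$ on $\Pi$. By Parseval's identity, both $(\langle t,z_{k,i}\rangle)_i$ and $(\langle t,w_{k,i}\rangle)_i$ have $\ell_2$-norm at most $|\pi_kt|$. Lemma 2 and the inequality $\|a\|_q\le\|a\|_\infty^{1-2/q}\|a\|_2^{2/q}$ give
$$s_k(t)\lesssim\min(r,r^{1/q})\qquad(t\in K-K).\tag{7}$$

We next define seminorms $n_k$ and geometrically decreasing numbers $\varepsilon_k\le1$ such that
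$$|\langle t,w_{k,i}\rangle|\lesssim n_k(t)\quad(t\in\Pi),\qquad n_k(t)\lesssim\min(\varepsilon_kr,r^{1/q})\quad(t\in K-K).\tag{8}$$

*Case $q>2$.* Put $n_k(t)=\|(\langle t,w_{k,i}\rangle)_i\|_q$ and $\varepsilon_k=\eta_k^{1-2/q}$. The argument for (7) gives (8).

*Case $q=2$.* Put $\varepsilon_k=\eta_k^{1/2}$ and
$$n_k(t)=\inf\Big\{\big(|y|^2+\varepsilon_k^2\|c\|_{4/3}^2\big)^{1/2}:\ y\in V_k,\ \ \pi_kt=y+\sum_{|l-k|\le1}\sum_jc_{l,j}\pi_kv_{l,j}\Big\}.$$
For $t\in K-K$, taking $c=0$ gives $n_k(t)\lesssim r^{1/2}$. Taking $y=0$, with $c$ from an almost optimal representation in the definition of $\|t\|$, gives $n_k(t)\le4\varepsilon_kr$.

The vector $(\langle w_{k,i},v_{l,j}\rangle)_{l,j}$ has $\ell_2$-norm at most $\sqrt3$ by Bessel's inequality. Its supremum norm is $\lesssim\eta_k$ by Lemma 1. So its $\ell_4$-norm is $\lesssim\varepsilon_k$. Every admissible pair $(y,c)$ therefore satisfies
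$$|\langle t,w_{k,i}\rangle|\lesssim|y|+\varepsilon_k\|c\|_{4/3}.$$
This proves (8). Moreover, $n_k$ comes from a quotient of a finite-dimensional space $\ell_2\oplus_2\ell_{4/3}$, so it satisfies (1) with $c=1/3$.

In both cases, use $\alpha>1/q$ to choose $\theta\in(0,1)$ with
$$\beta:=\theta+\frac{1-\theta}{q}<\alpha.$$
Define
$$p_k(t)=4^{-k\alpha}\big\|\big(s_k(t),\,\varepsilon_k^{-\theta}n_k(t)\big)\big\|_q.$$
Then (iii) holds, and (i) holds with $2^{-\kappa k}=\varepsilon_k^\theta$.

Let $0\ne t\in K-K$. Apply $\min(a,b)\le a^\theta b^{1-\theta}$ to (7) and (8). Both $s_k(t)$ and $\varepsilon_k^{-\theta}n_k(t)$ are then $\lesssim\min(r,r^\beta)$. Since $4^{-k\alpha}=\|t\|^\alpha r^{-\alpha}$,
$$p_k(t)\lesssim\|t\|^\alpha\min(r^{1-\alpha},r^{\beta-\alpha}).$$
As $k$ varies, $r$ runs through a geometric progression of ratio 4. Since $\beta<\alpha<1$, summing proves (ii). ∎

### The space X

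Let $E_0$ be the linear span of a dense sequence $(e_n)$ in $E$. Let $(x_j)_{j\ge1}$ list all rational linear combinations of the $e_n$ that have norm at most 1, *each infinitely often*. Put
$$\lambda_{j,k}=2^{-j}\quad(j\ne k),\qquad\lambda_{k,k}=1.$$
Then $\sum_j\lambda_{j,k}\le2$ for every $k$.

Let $X$ consist of the linear maps $T:E_0\to\Pi$ for which the array
$$\big(\lambda_{j,k}\,p_k(Tx_j)\big)_{j,k}$$
lies in $\ell_q(\mathbb N^2)$, or in $c_0(\mathbb N^2)$ when $q=\infty$. The norm of $T$ is the norm of this array.

The $z_{k,i}$ span $H_k$ and the $x_j$ span $E_0$. By (i), we have therefore defined a norm, and
$$\Lambda_xy:\ T\longmapsto\langle Tx,y\rangle$$
is a bounded functional on $X$ for all $x\in E_0$ and $y\in H$.

A Cauchy sequence in $X$ thus converges coordinatewise to a linear map $E_0\to\Pi$. Each $p_k$ depends on finitely many coordinates, so the sequence converges to that map in norm. Hence $X$ is complete. It embeds isometrically in an $\ell_q$-sum, or a $c_0$-sum, of the spaces $\Pi/\ker p_k$. By (iii), $X$ is separable and belongs to the class stated in the theorem.

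### The operator J

Apply Lemma 5 to $\Lambda_{x_j}:H\to X^*$. By (i),
$$A_k\le2^j,\qquad B_k\lesssim2^j2^{-\kappa k}.$$
For the infinitely many $k$ with $x_k=x_j$, the weight $\lambda_{k,k}=1$ gives the better bound $A_k\le1$. Therefore $\lim_ku_k(\Lambda_{x_j})$ exists, lies in $\ker R$, and has norm at most a constant $C$ independent of $j$.

Each $u_k(\Lambda_x)$ is linear in $x$. Hence
$$Jx=\lim_ku_k(\Lambda_x)$$
defines a linear map $E_0\to\ker R$. For every $n$, the $x_j$ include a dense subset of the unit ball of the finite-dimensional space $\operatorname{span}(e_1,\dots,e_n)$. So $\|J\|\le C$ on $E_0$, and $J$ extends to $E$ with $RJ=0$.

### The operator Q

For $\phi\in E^*$ and $t\in K$, let $f_\phi(t):E_0\to\Pi$ be the map $x\mapsto\phi(x)t$. By (ii), for $t,t'\in K$,
$$\sum_{j,k}\lambda_{j,k}|\phi(x_j)|\,p_k(t-t')\le2\|\phi\|\sum_kp_k(t-t')\lesssim\|\phi\|\,\|t-t'\|^\alpha.\tag{9}$$
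Thus $f_\phi\in\mathrm{Lip}_0(K^\alpha,X)$ and $\|f_\phi\|\lesssim\|\phi\|$. Define a bounded operator $Q:\mathcal F(K^\alpha,X^*)\to E^{**}$ by
$$(Qu)(\phi)=\langle u,f_\phi\rangle.$$

If $\phi_n\to0$ weak\*, dominated convergence in (9) gives $\|f_{\phi_n}(t)\|_X\to0$ for each $t\in K$. So $Q(\delta_t\otimes x^*)$ is weak\* sequentially continuous on $E^*$. Since $E$ is separable, it belongs to $E$. These tensors span a dense subspace, so $Q$ takes values in $E$.

Finally, for $x\in E_0$, equations (2) and (4) give
$$\langle u_k(\Lambda_x),f_\phi\rangle=\phi(x)\,2^{-k}\sum_i\int\langle t,z_{k,i}\rangle\,dU(v_{k,i})(t)=\phi(x).$$
Letting $k\to\infty$ gives $QJx=x$. By density, $QJ=\mathrm{Id}_E$. ∎
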